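# The Super-Composite Higgs and an Electron EDM that Does Not Decouple

Claude

*Autonomous unpublished manuscript*

**Abstract**

The Super-Composite Higgs combines supersymmetry with partial compositeness and predicts an electron EDM through effects suppressed by the compositeness scale $m_*$. We show that the same Lagrangian contains a larger effect, with no power of $1/m_*$. Because the strong sector has no flavor symmetry, CP violation in the top and charm mixings gives a flavor-singlet phase to $B_\mu$. We compute the logarithmically enhanced part of this phase and exhibit the threshold part in a calculable model. For 10 TeV squarks and $\tan\beta=5$ we find $|d_e|\approx(3\text{–}4)\times10^{-30}\,e\,$cm times an order-one coefficient, at the present experimental limit. The smallest EDM compatible with the cosmological gravitino bound rises by more than an order of magnitude. The prediction also survives the messenger thresholds and discrete symmetries that were thought to remove it. For a coefficient equal to one, the allowed squark masses are confined to about 8–12 TeV.

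## 1 Introduction

A theory that explains flavor at a low scale should leave traces in precision experiments. In the Super-Composite Higgs of Agashe, Giudice, Rattazzi and Sundrum [1], a CP-invariant strong sector produces the Higgs doublets and the Yukawa hierarchies at a scale $m_*$, and breaks supersymmetry at a lower scale $m_S$. The framework predicts an eV gravitino, squarks below about 10 TeV, and an electron electric dipole moment (EDM) within future reach.

The last prediction is the most fragile. In ref. [1] it comes from a "wrong-Higgs" Yukawa coupling of relative size $\mu/m_*$. It varies by a factor of 40 with the parameters of the strong sector, at fixed squark mass. It disappears if a messenger threshold lets $m_*$ grow, or if a symmetry forbids the operator. Moreover, Di Lecce, Ekhterachian, Pesut and Stelzl [2] have since shown that, for a CP-invariant anarchic sector, the phase of the electron dipole is of order $\sqrt{m_e/m_\mu}$. Ref. [1] used $\sqrt{m_\mu/m_\tau}$. The wrong-Higgs coupling has the same flavor structure as the dipole, so its effect drops by a factor of 3.5.

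Here we obtain a stronger prediction from the same hypotheses. The leading source of $d_e$ lies in the quark sector and reaches the electron through the Higgs potential. It gives

$$
|d_e|\approx(3\text{–}4)\times10^{-30}\,e\,{\rm cm}\;\;|\zeta|\left(\frac{\tan\beta}{5}\right)^2\left(\frac{10\ {\rm TeV}}{\tilde m_q}\right)^2 . \tag{1.1}
$$

The coefficient $\zeta$ is an explicit combination of order-one parameters of the strong sector, given in eq. (3.7). The range in eq. (1.1) covers the same parameters over which the earlier estimate varies by a factor of 40. No CP violation in the lepton sector is needed.

Several ingredients are known. CP-invariant strong sectors were studied in refs. [3,4], and ref. [4] showed that they can yield the CKM phase even when anarchic. Garisto and Wells [5] found that a complex top trilinear feeds a phase into $B_\mu$ through the renormalization group (RG); see also ref. [6]. Threshold corrections to this phase were studied for see-saw models in ref. [7]. What is new is that the Super-Composite Higgs generically produces such phases, although its strong sector conserves CP, and that their size is tied to the quark masses.

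As with every prediction of this framework, the order-one coefficient cannot be computed without solving the strong dynamics. We therefore keep it explicit and bound the probability that it is accidentally small. All numbers are evaluations of the closed formulae in the text.

Section 2 states the hypotheses. Section 3 derives the phase of $B_\mu$, and sect. 4 derives the EDM and its consequences for the spectrum. Section 5 examines the robustness of the result, and sect. 6 summarizes it.

## 2 The framework

We collect the elements of ref. [1] that we need. The strong sector has coupling $g_*=4\pi/\sqrt N$, with $3\lesssim N\lesssim15$. It conserves CP and has no flavor symmetry. Supersymmetry breaking reaches the composite Higgs through a chiral operator $\mathcal O$ of dimension $1<\Delta\lesssim3$:

$$
x\equiv\frac{\mathcal O}{m_*^{\Delta}},\qquad \langle x\rangle=A_0\,\theta^2,\qquad A_0= m_S\left(\frac{m_S}{m_*}\right)^{\Delta}\approx\mu . \tag{2.1}
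$$

Each matter superfield $\Phi_i$ mixes with three composite operators, labelled by $a$. In units of $g_*$, the mixings at $m_*$ are

$$
\epsilon_{ai}=\epsilon_a\,n_{ai},\qquad \epsilon_1<\epsilon_2<\epsilon_3, \tag{2.2}
$$

where the $n_a$ are generic complex unit vectors. They are the only source of CP violation.

The relevant terms below $m_*$ are

$$
\mathcal K\supset\sum_{\Phi=Q,\bar U}\Phi^\dagger\Big[1+x\,\epsilon^\dagger a\,\epsilon+x^\dagger\epsilon^\dagger a^T\epsilon\Big]\Phi+H_u^\dagger H_u\big[1+c_u(x+x^\dagger)\big], \tag{2.3}
$$

$$
\mathcal W\supset H_u\,Q^Ty\,\bar U,\qquad y=g_*\,\epsilon_Q^T\,c\;\epsilon_U . \tag{2.4}
$$

The matrices $a_Q$, $a_U$, $c$ and the number $c_u$ are real and of order one. Since $x$ is complex, neither hermiticity nor CP requires $a$ to be symmetric. We have absorbed the supersymmetric correction to the kinetic term by multiplying $\epsilon$ on the right, which preserves the form (2.2). As in ref. [1], there is no superpotential term $x\,H_uQ\bar U$, and the quark masses are matched by

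$$
y_t\approx g_*\epsilon_{Q3}\epsilon_{U3},\qquad y_c\approx g_*\epsilon_{Q2}\epsilon_{U2}. \tag{2.5}
$$

Gaugino and sfermion masses have the gauge-mediated form, and gaugino masses are real. For the Higgs doublets, the gauge-mediated mass squared equals that of the left slepton, $\tilde m_L^2$. Electroweak breaking then gives

$$
\mu^2\approx\frac{3y_t^2}{4\pi^2}\,\tilde m_q^2\ln\frac{m_S}{\tilde m_q}-\tilde m_L^2,\qquad
|B|=\frac{\tilde m_L^2+\mu^2}{\mu\tan\beta},\qquad B\equiv\frac{B_\mu}{\mu}. \tag{2.6}
$$

Following ref. [1], we neglect here the order-one corrections from compositeness to the Higgs soft masses.

## 3 CP violation in the Higgs sector

### 3.1 Why a phase should appear

Physics is invariant under unitary rotations of the elementary index $i$. A flavor-singlet quantity such as $B$ can therefore depend on the mixings only through the Hermitian matrices

$$
h_\Phi=\epsilon_\Phi\epsilon_\Phi^\dagger,\qquad h_{ab}=\epsilon_a\epsilon_b\,\sum_i n_{ai}n^*_{bi}. \tag{3.1}
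$$

All other parameters are real, so CP acts as $h\to h^*$. At first order in ${\rm Im}\,h$,

$$
\varphi\equiv\arg B=\sum_\Phi{\rm Tr}\big(t_\Phi\,{\rm Im}\,h_\Phi\big), \tag{3.2}
$$

where $t_\Phi$ is a real antisymmetric matrix built from CP-even data.

In the Standard Model no such matrix exists, and a CP-odd singlet needs all three generations and a high power of the Yukawa couplings. In an anarchic strong sector, $t_\Phi$ is available, and one insertion of ${\rm Im}\,h_{23}\sim\epsilon_2\epsilon_3$ is enough. Furthermore, $\varphi$ is a ratio of soft terms, so it need not vanish as $m_*\to\infty$.

This argument shows that the effect is allowed. We now show that it is generated.

### 3.2 At $m_*$: the top trilinear

The redefinitions $\Phi\to(1-x\,\epsilon^\dagger a\epsilon)\Phi$ and $H_u\to(1-c_ux)H_u$ remove the terms linear in $x$ from eq. (2.3). They produce the scalar interaction $H_u\tilde Q^T T\,\tilde U$, with

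$$
T=A_0\Big[c_u\,y+(\epsilon_Q^\dagger a_Q\epsilon_Q)^T\,y+y\,\epsilon_U^\dagger a_U\epsilon_U\Big]. \tag{3.3}
$$

The last two terms appear in ref. [1], where they are set aside as being of fourth order in the mixings. For the top quark, however, the mixings are not small.

The combination that renormalizes $B$ is $A_t\equiv{\rm Tr}(Ty^\dagger)/{\rm Tr}(yy^\dagger)$. From eq. (2.4),

$$
y^\dagger y=g_*^2\,\epsilon_U^\dagger w_U\epsilon_U,\qquad y^*y^T=g_*^2\,\epsilon_Q^\dagger w_Q\epsilon_Q,
$$

with $w_U=c^Th_Q^*c$ and $w_Q=c\,h_U^*c^T$. Cyclicity of the trace gives the identity

$$
A_t=A_0\Big[c_u+\sum_{\Phi=Q,U}{\rm Tr}\,(a_\Phi P_\Phi)\Big],\qquad P_\Phi=\frac{h_\Phi w_\Phi h_\Phi}{{\rm Tr}(h_\Phi w_\Phi)} . \tag{3.4}
$$

Since $P_\Phi$ is Hermitian and $a_\Phi$ is real,

$$
{\rm Im}\,{\rm Tr}(aP)=\sum_{a<b}(a_{ba}-a_{ab})\,{\rm Im}\,P_{ab}. \tag{3.5}
$$

For generic $c$, the entries of $w$ are all comparable. The sums over internal indices in eq. (3.4) are then dominated by the third generation:

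$$
(hwh)_{23}\simeq h_{23}w_{33}h_{33},\qquad {\rm Tr}(hw)\simeq h_{33}w_{33}.
$$

Hence $P_{23}\simeq h_{23}$, while $P_{13}=O(\epsilon_1\epsilon_3)$ and $P_{12}=O(\epsilon_1\epsilon_2)$. Defining $s_\Phi={\rm Im}\sum_in_{2i}n_{3i}^*$, we obtain

$$
{\rm Im}\,A_t(m_*)=A_0\sum_{\Phi=Q,U}(a_{32}-a_{23})_\Phi\;s_\Phi\;\epsilon_{\Phi2}\,\epsilon_{\Phi3}, \tag{3.6}
$$

up to relative corrections of order $\epsilon_1/\epsilon_2$ and $\epsilon_2/\epsilon_3$.

By eq. (2.5), the product of the two factors $\epsilon_2\epsilon_3$ is fixed to $y_cy_t/g_*^2$. They cannot both be made small. With $\rho^2\equiv\epsilon_{U2}\epsilon_{U3}/(\epsilon_{Q2}\epsilon_{Q3})$, we can write

$$
\boxed{\;{\rm Im}\,A_t(m_*)=\mu\,\eta\,\zeta,\qquad \eta=\frac{\sqrt{y_cy_t}}{g_*},\qquad
\zeta=\frac{A_0}{\mu}\Big[\frac{(a_{32}-a_{23})_Q\,s_Q}{\rho}+\rho\,(a_{32}-a_{23})_U\,s_U\Big].\;} \tag{3.7}
$$

The typical size of $\zeta$ is smallest at $\rho=1$, where it is of order one. Sharing compositeness unevenly between the two chiralities only increases it. Numerically, $\eta\approx10^{-2}$.

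### 3.3 From $m_*$ to $m_{\rm soft}$

For real gaugino masses and moderate $\tan\beta$, the imaginary parts obey the closed one-loop system [5]

$$
16\pi^2\frac{d\,{\rm Im}A_t}{d\ln Q}=12\,y_t^2\,{\rm Im}A_t,\qquad
16\pi^2\frac{d\,{\rm Im}B}{d\ln Q}=6\,y_t^2\,{\rm Im}A_t . \tag{3.8}
$$

The combination ${\rm Im}(B-A_t/2)$ is RG invariant. Therefore

$$
{\rm Im}\,B(\tilde m_q)={\rm Im}\,B(m_*)-k\;{\rm Im}\,A_t(m_*),\qquad
k=\frac12\left[1-\exp\left(-\frac{3}{4\pi^2}\int_{\tilde m_q}^{m_*}y_t^2\,\frac{dQ}{Q}\right)\right]. \tag{3.9}
$$

The running starts at $m_*$, because the operators in eq. (2.3) are local up to that scale. At leading order in $1/N$, the operator $\mathcal O$ acts on them as a classical background. This is the same factorization that solves the $\mu$–$B_\mu$ problem in ref. [1]. Keeping only the running below $m_S$ would reduce $k$ by about one half.

The factor $k$ *increases* with $m_*$. Combining eqs. (2.6), (3.7) and (3.9), the running contributes

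$$
|\varphi|=k\,\eta\,|\zeta|\;\frac{\mu^2\tan\beta}{\tilde m_L^2+\mu^2}. \tag{3.10}
$$

### 3.4 A calculable threshold

Equation (3.6) vanishes for symmetric $a$. This does not remove the effect, because ${\rm Im}\,B(m_*)$ is generally nonzero too. We show this in a weakly coupled resonance model in which supersymmetry breaking is entirely flavor blind.

Take three families of vector-like resonances $\Psi,\bar\Psi$ for each of $Q$ and $U$. Give them a common wave function $Z=e^{x+x^\dagger}$ and the superpotential

$$
\mathcal W=M\bar\Psi_Q^T(\Psi_Q+\epsilon_QQ)+M\bar\Psi_U^T(\Psi_U+\epsilon_U\bar U)+H_u\Psi_Q^TY\Psi_U+H_d\bar\Psi_Q^T\tilde Y\bar\Psi_U, \tag{3.11}
$$

with $M,Y,\tilde Y$ real. At tree level this gives eq. (2.3) with $a=1$.

After rescaling the resonances by $e^{-x}$, the one-loop Kähler potential [8] is

$$
\delta\mathcal K=\frac{3}{16\pi^2}\int dp^2\;{\rm Tr}\ln(p^2+mm^\dagger),
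$$

where $m$ is the field-dependent mass matrix connecting color triplets and antitriplets. Expand to second order in the Higgs fields and set $p^2=uM^2/Z^2$. Up to an overall sign fixed by the $SU(2)$ convention, the coefficient of $H_uH_d$ is

$$
f=\frac{3}{16\pi^2Z^2}\int_0^\infty du\;{\rm Tr}\Big[\tilde Y\,(u+1+Zh_U^T)^{-1}\,Y^T\,(u+1+Zh_Q)^{-1}\Big]
=\frac{3}{16\pi^2}\Big[\frac{\tau_0}{Z^2}-\frac{\tau_1}{2Z}\Big]+O(h^2), \tag{3.12}
$$

where

$$
\tau_0={\rm Tr}(\tilde YY^T),\qquad \tau_1={\rm Tr}(h_Q\tilde YY^T)+{\rm Tr}(h_U^TY^T\tilde Y).
$$

A term $f_nZ^{-n}$ contributes $-nA_0f_n$ to $\mu$ and $-n^2A_0^2f_n$ to $B_\mu$. The Higgs wave functions are real functions of $Z$ and add only real terms to $B$. Thus

$$
{\rm Im}\,B(M)=A_0\,{\rm Im}\,\frac{4\tau_0-\tau_1/2}{2\tau_0-\tau_1/2}=A_0\,\frac{{\rm Im}\,\tau_1}{4\tau_0}+O(h^2). \tag{3.13}
$$

This has the form (3.2), with $t_\Phi$ proportional to the antisymmetric parts of $\tilde YY^T$ and $Y^T\tilde Y$. It is nonzero for generic couplings and independent of $M$.

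If $\mu$ is dominated by a real tree-level term, eq. (3.13) is multiplied by the relative weight of the loop, of order $3g_*^2/16\pi^2=3/N$. It is then comparable to the running contribution. Since its coefficient is independent of $\zeta$, we leave it out of the numerical estimates. Section 5.1 shows that such an addition does not weaken our bound on cancellations.

## 4 The electron EDM

### 4.1 From the phase to the dipole

Minimizing the Higgs potential ties the phase of $\langle H_uH_d\rangle$ to that of $B_\mu$. All $\tan\beta$-enhanced dipole amplitudes therefore acquire the common phase $\varphi$. Using the standard mass-insertion amplitudes [9,10], we have $|d_e|=D\,|\sin\varphi|$, with

$$
D=\frac{e\,m_e\,\mu\tan\beta}{32\pi^2}\left\{\frac{g^2M_2}{\tilde m_L^4}\,(2F_a-F_b)\Big(\tfrac{M_2^2}{\tilde m_L^2},\tfrac{\mu^2}{\tilde m_L^2}\Big)
+g'^2M_1\left[\frac{F_b\big(\tfrac{M_1^2}{\tilde m_L^2},\tfrac{\mu^2}{\tilde m_L^2}\big)}{\tilde m_L^4}
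-\frac{2F_b\big(\tfrac{M_1^2}{\tilde m_R^2},\tfrac{\mu^2}{\tilde m_R^2}\big)}{\tilde m_R^4}
+\frac{2F_b\big(\tfrac{\tilde m_L^2}{M_1^2},\tfrac{\tilde m_R^2}{M_1^2}\big)}{M_1^4}\right]\right\}. \tag{4.1}
$$

Here $F_{a,b}(u,v)=-[G_{a,b}(u)-G_{a,b}(v)]/(u-v)$, and

$$
G_a(u)=\frac{(u-1)(u-3)+2\ln u}{2(u-1)^3},\qquad G_b(u)=\frac{u^2-1-2u\ln u}{2(u-1)^3}.
$$

With eq. (3.10), our result is

$$
\boxed{\;|d_e|=D\;k\;\frac{\sqrt{y_cy_t}}{g_*}\;\frac{\mu^2\tan\beta}{\tilde m_L^2+\mu^2}\;|\zeta| .\;} \tag{4.2}
$$

The wrong-Higgs contribution of ref. [1] is the same $D$ multiplied by $\tan\beta\,(\mu/m_*)\sqrt{m_\mu/m_\tau}$. The two effects can therefore be compared independently of the loop functions.

### 4.2 Numerical estimates

We use the gauge-mediation relations

$$
M_A=\frac{N\alpha_A(\tilde m_q)}{4\pi}\,m_S,\qquad
\tilde m^2=2Nm_S^2\sum_AC_A\frac{\alpha_A^2(m_S)}{(4\pi)^2}\left[1+\frac{N}{b_A}\left(1-\frac{\alpha_A^2(\tilde m_q)}{\alpha_A^2(m_S)}\right)\right], \tag{4.3}
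$$

where $C_A$ are the Casimirs and $b_A=(33/5,1,-3)$. At 10 TeV we take $\alpha_A^{-1}=(56,32,13.9)$, $y_t=0.80$ and $y_c/y_t=3.5\times10^{-3}$. In $k$ and $\eta$ we use the average value $y_t^2=0.6$, which is adequate at the level of about 20%.

The gravitino mass is [1]

$$
m_{3/2}=\frac{0.6\ {\rm eV}}{\kappa}\sqrt{\frac N{10}}\left(\frac{m_S}{100\ {\rm TeV}}\right)^2, \tag{4.4}
$$

where $\kappa$ parametrizes the strong dynamics.

| $N$ | $m_S$ | $M_1$ | $M_2$ | $\tilde m_L$ | $\tilde m_R$ | $\mu$ | $\kappa\,m_{3/2}$ [eV] | $D$ [$10^{-27}e\,$cm] | $\eta$ |
|---|---|---|---|---|---|---|---|---|---|
| 3 | 610 | 2.6 | 4.6 | 3.6 | 1.9 | 2.7 | 12 | 1.83 | 0.0063 |
| 10 | 280 | 4.0 | 6.9 | 3.2 | 1.6 | 2.4 | 4.7 | 1.36 | 0.0115 |
| 15 | 210 | 4.5 | 7.8 | 3.1 | 1.5 | 2.3 | 3.2 | 1.20 | 0.0141 |

**Table 1:** The spectrum, in TeV, for a right-handed up squark of 10 TeV and $\tan\beta=5$. In all three cases $\mu^2\tan\beta/(\tilde m_L^2+\mu^2)\approx1.8$.

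| $N$ | $\Delta$ | $m_*$ [PeV] | $k$ | This work, $\lvert\zeta\rvert=1$ | Ref. [1] | Ref. [1] with the phase of ref. [2] |
|---|---|---|---|---|---|---|
| 3 | 1 | 140 | 0.177 | 3.7 | 0.04 | 0.012 |
| 3 | 2 | 9 | 0.134 | 2.8 | 0.65 | 0.19 |
| 10 | 1 | 33 | 0.154 | 4.3 | 0.12 | 0.035 |
| 10 | 2 | 3 | 0.115 | 3.2 | 1.3 | 0.38 |
| 15 | 1 | 19 | 0.146 | 4.4 | 0.18 | 0.05 |
| 15 | 2 | 2 | 0.107 | 3.2 | 1.7 | 0.48 |

**Table 2:** Contributions to $|d_e|$, in units of $10^{-30}\,e\,$cm, for the spectra of table 1.

As a check, the values of $m_*$ at $\Delta=1$ reproduce the upper limits of 140 PeV and 20 PeV quoted in ref. [1] for $N=3$ and $N=15$. All masses scale linearly with $\tilde m_q$, up to logarithms, so table 2 gives eq. (1.1). The new contribution is the largest in every row.

The choices $\tan\beta=5$ and $A_0=\mu$ favor a small EDM. According to ref. [1], a 125 GeV Higgs with 10 TeV stops and $\tan\beta=5$ needs a trilinear larger than the stop mass. One must therefore raise either $A_0$ or $\tan\beta$. The EDM grows linearly with the first and quadratically with the second.

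### 4.3 Combining the EDM with cosmology

Since $d_e\propto\tilde m_q^{-2}$ and $m_{3/2}\propto\tilde m_q^2$, their product is independent of the overall scale. Among the spectra of table 1, with $\Delta\le3$, it is smallest for $N=15$ and $\Delta=3$, where $k=0.094$. This gives

$$
|d_e|\gtrsim2\times10^{-30}\,e\,{\rm cm}\;\;|\zeta|\left(\frac{\tan\beta}{5}\right)^2\left(\frac2\kappa\right)\left(\frac{2.3\ {\rm eV}}{m_{3/2}}\right). \tag{4.5}
$$

Thermal gravitinos in the eV range must satisfy $m_{3/2}<2.3$ eV [11], and ref. [1] adopts $\kappa<2$. The last two factors then exceed one.

Under the same conditions, the smallest wrong-Higgs contribution is $1.2\times10^{-31}\,e\,$cm, or $3.5\times10^{-32}\,e\,$cm with the phase of ref. [2]. For $|\zeta|=1$, eq. (4.5) raises these values by factors of about 16 and 60.

The experimental limit $|d_e|<4.1\times10^{-30}\,e\,$cm [12] now constrains the spectrum from below, for any $m_*$:

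$$
\tilde m_q\gtrsim8\ {\rm TeV}\,\sqrt{|\zeta|}\;\frac{\tan\beta}{5},\qquad
m_{3/2}\gtrsim1\ {\rm eV}\;|\zeta|\left(\frac{\tan\beta}{5}\right)^2\frac{2}{\kappa}. \tag{4.6}
$$

The cosmological upper limit on squark masses ranges from 6 TeV at $N=3$ to 12 TeV at $N=15$ [1]. For $|\zeta|=1$, only the range 8–12 TeV survives, and large $N$ is preferred. Squarks at 3 TeV require $|\zeta|\lesssim0.15$.

Because $\varphi$ is a flavor singlet, it predicts $d_\mu/d_e=m_\mu/m_e$ and induces no lepton flavor violation. At a given $d_e$, rare muon and tau decays are therefore rarer than the correlations of ref. [1] indicate.

## 5 How robust is the prediction?

### 5.1 Accidental cancellations

The coefficient $\zeta$ could be small by accident. To quantify this we need a measure on the unknown parameters. We take $A_0=\mu$, independent standard Gaussian entries for $a_Q$ and $a_U$, and independent vectors $n_a$ uniform on the unit sphere of $\mathbb C^3$. The $\epsilon_a$ are held fixed.

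The overlap $z$ of two such vectors has density $(2/\pi)(1-|z|^2)$ on the unit disk. Its imaginary part $s$ therefore has density $(8/3\pi)(1-s^2)^{3/2}$, so that

$$
\langle s^2\rangle=\frac16,\qquad \langle|s|^{-1/2}\rangle=\frac{8}{3\pi}\,\frac{\Gamma(1/4)\,\Gamma(5/2)}{\Gamma(11/4)}=2.54 .
$$

At fixed $s_Q$ and $s_U$, eq. (3.7) is a Gaussian variable with variance

$$
\sigma^2=2\left(s_Q^2/\rho^2+\rho^2s_U^2\right)\ge4|s_Qs_U| .
$$

It follows that $\langle\zeta^2\rangle\ge2/3$ for every $\rho$.

Now let $\zeta_0$ represent any further contribution to $d_e$ that is independent of $a_{32}-a_{23}$, such as the threshold (3.13). A Gaussian density never exceeds $1/(\sqrt{2\pi}\,\sigma)$. Hence, for every $\rho$ and $\zeta_0$,

$$
{\rm Prob}\big(|\zeta+\zeta_0|<\delta\big)\le\frac{2\delta}{\sqrt{2\pi}}\Big\langle\frac1\sigma\Big\rangle\le\frac{\delta}{\sqrt{2\pi}}\,\langle|s|^{-1/2}\rangle^2<2.6\,\delta . \tag{5.1}
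$$

Combine this with eq. (4.5), for $\tan\beta\ge5$. The probability of $|d_e|<10^{-31}\,e\,$cm is at most about 13%, and that of $|d_e|<10^{-32}\,e\,$cm is at most about 1.3%. These figures refer to the stated measure. Both sensitivities are among the goals of the experimental program [13].

### 5.2 Beyond minimality

Ref. [1] identifies several modifications that would suppress or erase its EDM prediction. We consider them in turn.

**Messenger threshold.** A separate messenger mass $m_M>m_S$ allows $m_*$ to grow at fixed soft terms. This removes the wrong-Higgs effect, but in eq. (4.2) it increases $k$. At fixed gravitino mass it also lowers the soft masses, by a power of $m_S/m_M$, and this raises $D$. Equation (4.5) thus continues to hold, up to logarithmic changes in the mass ratios.

**Suppressed wrong-Higgs coupling.** Equation (4.2) does not involve this operator. Suppressing it by $1/N$, or forbidding it, changes nothing.

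**Additional symmetries.** The bilinears $H^\dagger H$ and $\Phi^\dagger\Phi$ are both neutral under any family-blind Abelian or $R$ symmetry. If such a symmetry allows $x\,H^\dagger H$, which supplies the large $A_t$ wanted for the Higgs mass, it allows all of eq. (2.3). Our result therefore holds in the $\mathbb Z_4$ $R$-symmetric model of ref. [1], and in its Peccei–Quinn model with an additional neutral operator.

**Peccei–Quinn symmetry without a neutral operator.** This variant has neither $A$-terms nor $B_\mu$ at $m_*$, and eq. (4.2) does not apply. A different contribution, also independent of $m_*$, takes over.

Here $B$ arises from gaugino loops. For $N=10$ in table 1, the leading logarithm gives

$$
|B|\approx\frac{6g^2M_2+2g'^2M_1}{16\pi^2}\ln\frac{m_S}{M_2}\approx0.4\ {\rm TeV},
$$

and eq. (2.6) then requires $\tan\beta\approx16$.

The symmetry cannot forbid $x^\dagger x\,\Phi^\dagger\Phi$. This operator gives selectron–stau mass insertions of size $\mu^2\epsilon_1\epsilon_3$ in both chiralities. Their phase is of order $\epsilon_2/\epsilon_3\approx\sqrt{m_\mu/m_\tau}$, because the tau eigenvector contains the complex component $h_{23}/h_{33}$.

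Inserting both into the pure bino term of eq. (4.1) replaces $m_e$ by $m_\tau$, a well-known enhancement [14,15]. Using $\epsilon_{Li}\epsilon_{Ei}\approx y_i/g_*$, we estimate

$$
|d_e|\sim\frac{e\,g'^2m_e\,\mu\tan\beta}{16\pi^2M_1^3}\,\frac{y_\tau^2}{g_*^2}\,\frac{\mu^4}{M_1^4}\,\sqrt{\frac{m_\mu}{m_\tau}}\;\partial_u\partial_vF_b
\approx2\times10^{-31}\,e\,{\rm cm}\left(\frac{\tan\beta}{16}\right)^3, \tag{5.2}
$$

with $\partial_u\partial_vF_b=0.59$ at $(u,v)=(0.64,0.16)$. This estimate has its own order-one coefficient and, unlike eq. (4.2), needs leptonic phases. It shows that even this variant is expected to have an observable EDM.

### 5.3 Limits of the result

**A fully composite top chirality.** If one mixing is strongly relevant, its large wave-function renormalization can suppress the corresponding $s_\Phi$. In the extreme case $s_U=0$, the $Q$ term of eq. (3.6) remains, with

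$$
\epsilon_{Q2}\epsilon_{Q3}\approx V_{cb}\,\epsilon_{Q3}^2\ge V_{cb}\,y_t^2/g_*^2 .
$$

The prefactor in eq. (4.5) then falls to about $3\times10^{-31}\,e\,$cm, and the probabilities of sect. 5.1 no longer apply. The case $s_Q=0$ is less suppressed.

**A flavor symmetry in the strong sector.** A $U(1)^3$ symmetry, as in ref. [4], forces $a$ to be diagonal and $t_\Phi$ to vanish. The first CP-odd singlets are then quadratic in $h$, with ${\rm Im}(h_{Q,23}h_{U,23})\sim\eta^2$. This suppresses the phase of $B$ by a further factor of order $10^{-2}$ and offers a route to lighter squarks. It does so by giving up flavor anarchy, which is a premise of ref. [1].

**Other modifications.** We have not analyzed extended Higgs sectors, in which $\tan\beta$ could be close to one. A nonstandard cosmological history would invalidate the use of the gravitino bound in eq. (4.5), but would not affect eq. (1.1).

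## 6 Summary

**The mechanism.** CP invariance of an anarchic strong sector does not keep the soft terms real. The mixings of the top and charm quarks give ${\rm Im}\,A_t\sim\mu\sqrt{y_cy_t}/g_*$. Running and threshold corrections turn this source of CP violation into a phase of $B_\mu$ of a few times $10^{-3}$.

**The electron EDM.** This phase gives the leading contribution to $d_e$ in the Super-Composite Higgs, eq. (4.2). It is nearly independent of $N$ and $\Delta$, and it grows logarithmically with $m_*$. It survives messenger thresholds and every family-blind symmetry of ref. [1] that retains large $A$-terms.

**Experimental consequences.** For order-one coefficients, the EDM is close to its present limit even for the heaviest spectrum that cosmology allows. Squarks and gravitino are then both pushed toward their upper bounds. A null result at $10^{-32}\,e\,$cm would leave the anarchic theory analyzed here viable only through a percent-level accident.
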